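\documentclass[reprint,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Periastron Advance around a Near-Extremal Black Hole: \\
Gravitational Self-Force in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytically the gravitational self-force correction to the periastron advance of a small body on a prograde circular orbit close to the horizon of a near-extremal Kerr black hole. The result holds at leading order in the distance to the horizon, for all stable orbits in that region, and contains no fitted or undetermined coefficient. It has two parts. The first is algebraic, and coincides with the effect of replacing the mass and spin of the black hole by the total mass and angular momentum of the binary. The second is an explicit series of log-periodic terms, produced by waves that are reflected where the near-horizon throat joins the exterior. We compute it from an exact identity between the conservative self-force and the energy flux. At the innermost stable circular orbit, the formula explains the oscillation of the frequency shift that van de Meent discovered numerically. The quadrupole term has amplitude $1.14 \times 10^{-5}$ and repeats whenever the deviation of the spin from extremality decreases by a factor of $99$.
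\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The relativistic precession of an orbit is a minute effect in the solar system, but near a black hole it can be arbitrarily large. A body that circles just outside the horizon of a rapidly rotating black hole completes many revolutions between two periastron passages. Since the periastron advance relates two frequencies that can be measured from afar, it is also a standard quantity for comparing different approaches to the two-body problem. Its correction at first order in the mass ratio is due to the conservative gravitational self-force (GSF).

For a Schwarzschild black hole this correction was computed in Ref.~\cite{BDS}. The first determination for a Kerr black hole, of mass $M$ and spin $\chi M^2$, is due to Le Tiec \textit{et al.}~\cite{LeTiec13}. They extracted it from numerical-relativity simulations, for $\chi = -0.5$ and separations above $9M$, by subtracting a background that is symmetric in the two bodies. Van de Meent \cite{vdM} then computed it numerically, to high precision, for $|\chi| \leqslant 0.9$. The analytical results are post-Newtonian (PN) series. They reach 9.5PN order at quadratic order in $\chi$ \cite{BG}, and the closely related redshift is known to 8PN order for any $\chi$ \cite{Munna}; see Refs.~\cite{Bautista,TS} for comparable masses. These series give no information near the horizon, where a near-extremal black hole still has stable orbits.

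That region is a long throat with an enhanced symmetry \cite{BH}. The radiation emitted by a body orbiting in the throat is known analytically \cite{PS,GPW}, and has small oscillations as a function of the logarithm of the distance to the horizon. For a scalar charge, Comp\`ere \textit{et al.}~\cite{CFHL} showed that waves traveling along the throat produce similar oscillations in the self-force. In the conservative gravitational problem, one number has been studied: the shift $C_\Omega$ in the frequency of the innermost stable circular orbit (ISCO) \cite{Isoyama}. Following it to $1 - \chi = 10^{-20}$, van de Meent \cite{vdM} found that it does not converge. It oscillates, with an amplitude of order $10^{-5}$, around the value $1 + 1/(2\sqrt{3})$ that Warburton \textit{et al.}~had obtained from the mass and angular momentum perturbations alone (unpublished work quoted in Ref.~\cite{vdM}). He left the explanation as an open problem.

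In this paper we obtain the GSF correction to the periastron advance of all stable circular equatorial orbits in the throat, at leading order. The result is Eq.~\eqref{main} below. To our knowledge it is the first analytical formula for this quantity in a strong field. Its value at the ISCO gives the mean of $C_\Omega$ and the amplitude, period and phase of each oscillating term. The reflection mechanism is that of Refs.~\cite{GPW,CFHL}, and we use the radiative solutions of Refs.~\cite{PS,GPW}. Two further observations make the conservative calculation possible. The part of the self-force that needs regularization is scale invariant, and drops out of the periastron advance. The part that breaks scale invariance can be recovered from the energy flux.

Section \ref{sec:pert} states the results from perturbation theory on which we rely. Section \ref{sec:geo} treats geodesics in the throat and their response to a change of mass and spin. In Sec.~\ref{sec:sym} we reduce the rest of the problem to exactly circular orbits, which we solve in Sec.~\ref{sec:flux}. The periastron advance and the ISCO shift follow in Sec.~\ref{sec:SF}, and Sec.~\ref{sec:sum} concludes. Our units are $G = c = M = 1$.

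\section{Black-Hole Perturbation Theory}\label{sec:pert}

\subsection{Periastron advance from the redshift}

Consider a non-spinning body of mass $q \ll 1$ on a prograde equatorial orbit, with radial frequency $\Omega_r$ and mean azimuthal frequency $\Omega_\varphi$. The periastron advance is $K = \Omega_\varphi / \Omega_r$. In the circular limit we follow Ref.~\cite{LeTiec13} and expand $W \equiv 1/K^2$ as
\beq\label{Wdef}
	W = W_\text{Kerr}\bigl((1+q)\Omega_\varphi;\chi\bigr) + q \, W_\text{GSF} + \calO(q^2) \, ,
\eeq
where, with $v^3 = \Omega / (1 - \chi \Omega)$,
\beq\label{WKerr}
	W_\text{Kerr}(\Omega;\chi) = 1 - 6 v^2 + 8 \chi v^3 - 3 \chi^2 v^4 \, .
\eeq

Let $E$, $L$ and $J_r$ be the energy, angular momentum and radial action of a geodesic, per unit mass. Let $u^\alpha$ be its four-velocity and $z = \ud\tau / \ud t$. Angular brackets denote an average over Boyer-Lindquist time $t$. If $q \, h^\text{R}_{\alpha\beta}$ is the regular part of the metric perturbation, the correction to the averaged redshift at fixed frequencies is $q z_1$, with \cite{vdMS}
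\beq\label{z1}
	z_1 = - \tfrac{1}{2} \av{ z \, h^\text{R}_{\alpha\beta} u^\alpha u^\beta } \, .
\eeq
Our first input is the Hamiltonian form of the conservative GSF dynamics \cite{Fujita,BF}, or equivalently the first law of binary mechanics \cite{LeTiec15}. The perturbed frequencies are $\Omega_r = \partial H / \partial J_r$ and $\Omega_\varphi = \partial H / \partial L$, where
\beq\label{H}
	H(J_r,L) = E(J_r,L) + \frac{q}{2} \, z_1(J_r,L) \, ,
\eeq
and circular orbits have $J_r = 0$.

The Legendre transform $H - \Omega_\varphi L$ is a function of $(J_r,\Omega_\varphi)$, with derivatives $\Omega_r$ and $-L$. Its first-order perturbation is again $q z_1/2$. At fixed $\Omega_\varphi$, the radial frequency therefore changes by $(q/2) \, \partial z_1 / \partial J_r$, and
\begin{subequations}\label{WfromZ}
\begin{align}
	W_\text{GSF} &= - \Omega_\varphi \frac{\partial W_\text{Kerr}}{\partial \Omega_\varphi} + \Lambda z_1 \, , \\
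	\Lambda &\equiv \frac{\Omega_r}{\Omega_\varphi^2} \left( \frac{\partial}{\partial J_r} \right)_{\Omega_\varphi} \bigg|_{J_r = 0} \, .
\end{align}
\end{subequations}
For a small radial oscillation, $J_r$ is proportional to $\Omega_r$ times the squared amplitude. Hence $\Lambda$ is a derivative with respect to the squared amplitude, and remains regular at the ISCO.

\subsection{Redshift from the Teukolsky equation}

Our second input is the evaluation of $z_1$ from the field outside the orbit \cite{vdMS,Merlin,Munna}:
\beq
	z_1 = z_1^\text{comp} + z_1^\text{rec} \, .
\eeq
The completion term $z_1^\text{comp}$ is Eq.~\eqref{z1} evaluated for the variation of the Kerr metric in which the mass increases by $qE$ and the spin by $qL$. The term $z_1^\text{rec}$ comes from the metric reconstructed in a radiation gauge from the Weyl scalar $\psi_4$.

The modes of $(r - i\chi\cos\theta)^4 \psi_4$ are $q R(r) S(\theta) e^{im\varphi - i\omega t}$, with $\ell \geqslant 2$ and $\omega = m\Omega_\varphi + n\Omega_r$. Here $S$ is a spheroidal harmonic of spin weight $-2$, normalized by $\int S^2 \sin\theta \, \ud\theta = 1$. Its eigenvalue $\lambda$ reduces to $(\ell-1)(\ell+2)$ when $\chi\omega = 0$. In vacuum,
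\beq\label{Teuk}
	\Delta^2 \Bigl( \frac{R'}{\Delta} \Bigr)' + \Bigl[ \frac{\calK^2 + 4i(r-1)\calK}{\Delta} - 8i\omega r - \lambda \Bigr] R = 0 \, ,
\eeq
where $\Delta = r^2 - 2r + \chi^2$ and $\calK = (r^2+\chi^2)\omega - \chi m$. We call $R^\text{in}$ the solution that is ingoing at the horizon and $R^\text{up}$ the one that is outgoing at infinity. Then
\begin{subequations}\label{rec}
\begin{align}
	z_1^\text{rec} &= \sum_{\ell m}^\text{reg} \sum_n \bigl\langle\!\bigl\langle e^{i\omega(t-t') - im[\varphi(t) - \varphi(t')]} G \bigr\rangle\!\bigr\rangle \, , \\
	G(t,t';\omega) &= \frac{\calA_t[R^\text{in}] \, \calB_{t'}[R^\text{up}]}{\Delta^{-1} ( R^\text{in} \partial_r R^\text{up} - R^\text{up} \partial_r R^\text{in} )} \, ,
\end{align}
\end{subequations}
where both $t$ and $t'$ are averaged over. The linear functional $\calA_t$ is the point-particle source \cite{ST}. The linear functional $\calB_t[R]$ is the coefficient of $e^{im\varphi - i\omega t}$ in $-\frac{1}{2} z h_{\alpha\beta} u^\alpha u^\beta$, for the real, equatorially symmetric perturbation reconstructed from $R$. Both involve $R$ and its first two derivatives at the particle. The sum is regularized by projecting on spherical harmonics and subtracting from each multipole its large-$\ell$ limit, which is the orbital average of a local quantity.

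\section{Test-Particle Motion in the Throat}\label{sec:geo}

\subsection{Geodesics near the horizon}

We define
\begin{align}
	\xi &\equiv r - 1 \, , & \kappa^2 &\equiv 1 - \chi^2 \, , \nonumber \\
	j &\equiv L - 2/\sqrt{3} \, , & \varepsilon &\equiv E - L/2 \, ,
\end{align}
so that $\Delta = \xi^2 - \kappa^2$. The stable orbits in the throat have $\xi$ and $j$ of order $\eta \ll 1$, with $\varepsilon = \calO(\eta^2)$ and $\kappa^2 = \calO(\eta^3)$. The case $\kappa^2 \ll \eta^3$ is included. With this counting, the radial geodesic equation \cite{BPT} becomes
\begin{align}
	\Delta^2 p_r^2 &= [E(r^2+\chi^2) - \chi L]^2 - \Delta [r^2 + (L - \chi E)^2] \nonumber \\
	&= - \tfrac{2}{3} \xi^3 + \sqrt{3} j \xi^2 + \tfrac{8}{\sqrt{3}} \varepsilon \xi + \tfrac{4}{3} \kappa^2 + \calO(\eta^4) \, .
\end{align}
Solving for $\varepsilon$ gives the geodesic Hamiltonian,
\begin{subequations}\label{H0}
\begin{align}
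	E &= \frac{L}{2} + \frac{\sqrt{3}}{8} \xi^3 p_r^2 + V(\xi) + \calO(\eta^3) \, , \\
	V &= \frac{\xi^2}{4\sqrt{3}} - \frac{3}{8} j \xi - \frac{\kappa^2}{2\sqrt{3} \, \xi} \, .
\end{align}
\end{subequations}
Up to terms $\calO(\eta^2)$, every such orbit obeys
\beq\label{phidot}
	\frac{\ud\varphi}{\ud t} = \frac{1}{2} - \frac{3}{8} \xi \, , \qquad z = \frac{\sqrt{3}}{4} \xi \, .
\eeq

We label orbits by the invariant parameter
\beq
	\xi_0 \equiv \tfrac{4}{3} \left( 1 - 2\Omega_\varphi \right) ,
\eeq
which equals $\av{\xi}$ at leading order. For a circular orbit, $V'(\xi_0) = 0$ and $\Omega_r^2 = \frac{\sqrt{3}}{4} \xi_0^3 V''(\xi_0)$. This yields
\beq\label{circ}
	\varepsilon = - \frac{\xi_0^2 + 4\kappa^2/\xi_0}{4\sqrt{3}} \, , \quad
	W_\text{Kerr} = 4\Omega_r^2 = \frac{\xi_0^3}{2} - \kappa^2 \, .
\eeq
The ISCO is at $\xi_0^3 = 2\kappa^2$, and $\Omega_r = \calO(\eta^{3/2})$. The first term in Eq.~\eqref{WfromZ} is
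\beq\label{first}
	- \Omega_\varphi \, \partial W_\text{Kerr} / \partial \Omega_\varphi = 2 \xi_0^2 \, .
\eeq

We shall need the action of $\Lambda$ on two kinds of terms. A small oscillation in the Hamiltonian \eqref{H0} has variance $\av{(\xi - \xi_0)^2} = \sqrt{3} \, \xi_0^3 J_r / (4\Omega_r)$, and its mean is fixed when $\Omega_\varphi$ is fixed. Also, the equality of the mixed derivatives of $E - \Omega_\varphi L$ gives $\partial L / \partial J_r = - \partial \Omega_r / \partial \Omega_\varphi$. At leading order we thus have
\beq\label{rules}
	\Lambda \av{f(\xi)} = \frac{\sqrt{3}}{2} \, \xi_0^3 f''(\xi_0) \, , \qquad \Lambda j = 2 \xi_0^2 \, .
\eeq
In particular, a term of $z_1$ proportional to $\av{\xi}$ does not contribute to $W_\text{GSF}$ at order $\eta^2$. As Eq.~\eqref{H0} shows, it only shifts the origin of $j$.

\subsection{Mass and spin perturbations}

The quantity $-\frac{1}{2} z h_{\alpha\beta} u^\alpha u^\beta$ is the change of the geodesic Hamiltonian under a change $h_{\alpha\beta}$ of the metric. Its average is therefore the change of $E$ at fixed actions. With $M$ restored, $E$ depends only on $J_r/M$, $L/M$ and $\chi$, so
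\beq\label{compexact}
	z_1^\text{comp} = - E \left( \Omega_r J_r + \Omega_\varphi L \right) + \left( L - 2\chi E \right) \frac{\partial E}{\partial \chi} \, .
\eeq
In the throat, $\Omega_r J_r = \calO(\eta^2)$ and $L - 2\chi E = -2\varepsilon + \calO(\eta^3)$. Equation \eqref{H0} gives $\partial E / \partial \chi = \av{\xi^{-1}} / \sqrt{3} + \calO(1)$. Hence
\beq
	z_1^\text{comp} = - \frac{1}{3} - \frac{j}{\sqrt{3}} + \frac{\av{\xi}}{4} - \frac{2\varepsilon}{\sqrt{3}} \av{\xi^{-1}} + \calO(\eta^2) \, .
\eeq
The condition $\av{\ud p_r / \ud t} = 0$ reads $3 \av{(\varepsilon - V)/\xi} + \av{V'} = 0$, that is,
\beq
	\varepsilon \av{\xi^{-1}} = \frac{\av{\xi}}{12\sqrt{3}} - \frac{j}{4} - \frac{2\kappa^2}{3\sqrt{3}} \av{\xi^{-2}} \, .
\eeq
We conclude that
\beq\label{comp}
	z_1^\text{comp} = - \frac{1}{3} - \frac{j}{2\sqrt{3}} + \frac{7}{36} \av{\xi} + \frac{4}{9} \kappa^2 \av{\xi^{-2}} + \calO(\eta^2) \, ,
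\eeq
and the rules \eqref{rules} give
\beq\label{Wcomp}
	\Lambda z_1^\text{comp} = - \frac{\xi_0^2}{\sqrt{3}} + \frac{4\kappa^2}{\sqrt{3} \, \xi_0} + \calO(\eta^3) \, .
\eeq

\section{Using the scaling symmetry of the throat}\label{sec:sym}

We evaluate $z_1^\text{rec}$ by matched asymptotic expansions. As is customary in that method, the limit $\eta \to 0$ is taken mode by mode inside the regularized sum, and the expansions are differentiated term by term. We return to the sum over $\ell$ in Sec.~\ref{subsec:result}.

\subsection{Radial solutions}\label{subsec:radial}

Take $m > 0$; the modes with $m < 0$ contribute the complex conjugate. The relevant frequencies have $k \equiv 2\omega - m$ negative and of order $\eta$. For a circular orbit, $k = -\frac{3}{4} m \xi_0$. We may thus evaluate $S$ and $\lambda$ at $\chi\omega = m/2$, and we define
\beq
	\delta^2 \equiv m^2 - \lambda - \tfrac{9}{4} \, .
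\eeq
Since $\kappa / |k| \to 0$, the parameter $\kappa$ drops out at leading order \cite{GPW}. Equation \eqref{Teuk} becomes
\beq\label{zones}
	\xi^2 R'' - 2\xi R' + \left( U + \delta^2 + \tfrac{9}{4} \right) R = 0 \, ,
\eeq
with
\beq
	U = \begin{cases} k^2/\xi^2 + (2m + 4i) \, k/\xi \, , & \xi \ll 1 \, , \\
	m^2\xi^2/4 + (m^2 - 2im) \, \xi \, , & \xi \gg \eta \, . \end{cases}
\eeq
In the overlap of the two zones the solutions are $\xi^{3/2 \pm i\delta}$. We call a mode \textit{traveling} if $\delta^2 > 0$, and then take $\delta > 0$.

In both zones Eq.~\eqref{zones} is solved by Whittaker functions. These satisfy $\mathsf{M}_{a,b}(y) \simeq y^{1/2+b}$ for small $y$, and
\beq\label{conn}
	\mathsf{W}_{a,b} = \sum_\pm \frac{\Gamma(\pm 2b)}{\Gamma(\frac{1}{2} \pm b - a)} \, \mathsf{M}_{a,\mp b} \, .
\eeq
In the near zone we set $y = -2ik/\xi$ and use the basis
\beq\label{basis}
	R_{1,2} = \frac{\Gamma(\pm 2i\delta)}{\Gamma(\frac{5}{2} \pm i\delta - im)} \, \xi^2 \, \mathsf{M}_{im-2,\mp i\delta}(y) \, ,
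\eeq
where the upper sign refers to $R_1$. The ingoing solution is $\xi^2 \mathsf{W}_{im-2,i\delta}(y)$. The outgoing solution in the far zone is proportional to $\xi \, \mathsf{W}_{im+2,i\delta}(-im\xi)$. Matching the coefficients of $\xi^{3/2 \pm i\delta}$ with Eq.~\eqref{conn}, we get
\beq\label{inup}
	R^\text{in} = R_1 + R_2 \, , \qquad R^\text{up} = R_1 + \varrho R_2 \, .
\eeq
For a circular orbit the coefficient is
\begin{align}\label{rho}
	\varrho(\xi_0) &= \frac{\Gamma(2i\delta)^2 \, \Gamma(\frac{5}{2} - i\delta - im) \, \Gamma(-\frac{3}{2} - i\delta - im)}{\Gamma(-2i\delta)^2 \, \Gamma(\frac{5}{2} + i\delta - im) \, \Gamma(-\frac{3}{2} + i\delta - im)} \nonumber \\
	&\quad \times \left( \tfrac{3}{2} m^2 \xi_0 \right)^{-2i\delta} ,
\end{align}
and for general $k$ the last factor is $(-2mk)^{-2i\delta}$. This is the inverse of the quantity $b_s$ of Ref.~\cite{GPW}.

Let $C(x) \equiv (x^2 + \frac{1}{4})(x^2 + \frac{9}{4})$. For real $x$,
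\beq\label{Gamma}
	\frac{\Gamma(\frac{5}{2} + ix)}{\Gamma(-\frac{3}{2} + ix)} = C(x) \, , \quad
	\bigl| \Gamma(\tfrac{5}{2} + ix) \bigr|^2 = \frac{\pi \, C(x)}{\cosh \pi x} \, .
\eeq
A traveling mode therefore has
\beq\label{modrho}
	|\varrho| = \frac{\cosh \pi(m - \delta)}{\cosh \pi(m + \delta)} < 1 \, ,
\eeq
while the phase of $\varrho$ keeps turning as $\xi_0 \to 0$. If instead $\delta^2 \leqslant 0$, the solution that decays outward dominates $R^\text{up}$ in the near zone. The admixture of the other solution vanishes like $\eta^{2|\delta|}$, up to a logarithm, or like $1/\ln\eta$ if $\delta = 0$.

\subsection{Reduction to circular orbits}

Let $\calD \equiv \partial_r - i\calK/\Delta$. In the near zone, $\xi\calD = \xi\partial_\xi - im - ik/\xi$ is invariant under a common rescaling of $\xi$ and $k$. At leading order, both functionals in Eq.~\eqref{rec} take the form
\beq\label{form}
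	\xi^{-1} \left( c_0 R + c_1 \, \xi \calD R + c_2 \, \xi^2 \calD^2 R \right) \Big|_{\xi = \xi(t)} \, ,
\eeq
each with its own constants $c_i$, which depend only on $(\ell,m)$.

To see this, note that $\ud r / \ud \tau = \calO(\eta^{3/2})$. The components of $u^\alpha$ along the Kinnersley tetrad then tend to $u_l = -2/(\sqrt{3} \xi)$, $u_n = -\xi/\sqrt{3}$ and a constant $u_m$. In the ingoing radiation gauge, $h_{\alpha\beta} u^\alpha u^\beta$ consists of terms $u_l^2 R$, $u_l u_m \calD R$ and $u_m^2 \calD^2 R$, with coefficients that have finite limits; see Eqs.~(2.23) and (2.24) of Ref.~\cite{Munna}. The remaining terms have a bounded spin coefficient in place of $\calD$, and are smaller by a factor $\eta$. The source \cite{ST} has the same structure, with $u_n/\Delta$ in place of $u_l$. Multiplication by $z \propto \xi$ gives Eq.~\eqref{form}. It follows that $G$ is homogeneous of degree one in $(\xi(t),\xi(t'),k)$, apart from its dependence on $\varrho$.

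Now write $\varphi = \Omega_\varphi t + \tilde\varphi(t)$, and let $m \neq 0$. At a given order in the radial amplitude, finitely many $n$ contribute to Eq.~\eqref{rec}. The function $G$ is analytic in $\omega$ on the scale $\eta$, which is much larger than $\Omega_r$, so we expand it in powers of $n\Omega_r$. The sum over $n$ of $(n\Omega_r)^p e^{in\Omega_r(t-t')}$ is a derivative of a periodic delta function. After integration by parts, the $(\ell,m)$ term of Eq.~\eqref{rec} becomes
\beq\label{adiab}
	\sum_{p \geqslant 0} \frac{1}{p!} \Bigl\langle \Bigl[ \Bigl( m \frac{\ud\tilde\varphi}{\ud t} + i\partial_t \Bigr)^p \partial_\omega^p G(t,t';m\Omega_\varphi) \Bigr]_{t'=t} \Bigr\rangle \, .
\eeq
Here $\partial_\omega = \calO(\eta^{-1})$ and $\ud\tilde\varphi / \ud t = \calO(\eta)$, whereas $\partial_t = \calO(\eta^{3/2})$. Dropping $\partial_t$ causes a relative error $\calO(\eta^{1/2})$, and the series then sums to $\av{G(t,t;m \, \ud\varphi/\ud t)}$. By Eqs.~\eqref{phidot} and \eqref{form}, the quantity being averaged is the value of $G$ for a circular orbit of radius $\xi(t)$.

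For $m = 0$, both $|k|$ and $\kappa$ are much smaller than $\xi$. Near the orbit, $R^\text{in} \propto \xi^{\ell+2}$ and $R^\text{up} \propto \xi^{1-\ell}$ at leading order. Then $G$ is independent of $\omega$, the sum over $n$ sets $t' = t$, and the result is a constant times $\av{\xi}$. The regularization term is $z$ times a local quantity with a finite limit, so it has the same form. The projection on spherical harmonics depends only on $\chi\omega \to m/2$, and introduces no dependence on $\xi$.

Altogether, to each order in the radial amplitude,
\beq\label{recform}
	z_1^\text{rec} = \bigl\langle \xi \, [ g_0 + g(\xi) ] \bigr\rangle + o(\eta) \, .
\eeq
The number $g_0$ collects all the scale-invariant terms, including the regularization. By Eq.~\eqref{rules} it will not be needed. The function $g$ is the $\varrho$-dependent part of the traveling modes, and can be computed on circular orbits.

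\section{Extracting the conservative self-force from the energy flux}\label{sec:flux}

\subsection{An identity for circular orbits}

This subsection holds for any spin and any circular equatorial geodesic. Fix $\ell$, $m > 0$ and $\omega = m\Omega_\varphi$. Each solution $R$ of Eq.~\eqref{Teuk} defines, up to gauge, a real and equatorially symmetric vacuum perturbation. Its net outward energy flux is independent of $r$. We write it as $q^2 Q(R,R)$, where $Q$ is a Hermitian form, antilinear in its first argument.

The field of the particle is $R^\text{ext}$ outside the orbit and $R^\text{int}$ inside. The vacuum solution
\beq
	R^\text{J} \equiv R^\text{ext} - R^\text{int}
\eeq
is fixed by the source alone, whatever the boundary conditions. The isometry $(t,\varphi) \to (-t,-\varphi)$ preserves the source. By the Teukolsky-Starobinsky identities \cite{TP}, it also preserves the family of perturbations with given $(\ell,m)$. It therefore leaves the perturbation defined by $R^\text{J}$ invariant, up to gauge. Since it reverses the flux,
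\beq\label{null}
	Q(R^\text{J},R^\text{J}) = 0 \, .
\eeq

Next we use the balance between the net flux and the work done on the particle \cite{Galtsov}. Add a free wave $R$ on both sides of the orbit. The difference between the outer and inner fluxes changes by $2q^2 \re Q(R^\text{J},R)$. The wave adds the term $2q^2 \re ( \calB[R] \, e^{im\varphi - i\omega t} )$ to the Hamiltonian of the particle. Along the orbit $\varphi = \Omega_\varphi t$, this term supplies the power $2q^2 \omega \im \calB[R]$. Energy conservation requires
\beq
	\omega \im \calB[R] = - \re Q(R^\text{J},R) \, .
\eeq
Applying this to $R$ and to $iR$ gives $\calB[R] = - (i/\omega) \, Q(R^\text{J},R)$. The modes $(\ell,\pm m)$ contribute $2 \re \calB[R^\text{ext}]$ to the redshift, and this contribution is therefore
\beq\label{identity}
	z_1^{\ell m} = \frac{2}{\omega} \im Q(R^\text{J},R^\text{ext}) \, .
\eeq

\subsection{Application to the traveling modes}

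The complex conjugate of $\Delta^2 \calD^4 R$ is again a solution of Eq.~\eqref{Teuk}, and $Q(R,R)$ is a fixed multiple of its conserved Wronskian with $R$ \cite{TP}. In the overlap zone, $\Delta^2 \calD^4$ multiplies $\xi^{3/2 \pm i\delta}$ by $C(m \mp \delta)$. For $R = b_1 \xi^{3/2 + i\delta} + b_2 \xi^{3/2 - i\delta}$ we thus have
\beq
	Q(R,R) \propto C(m - \delta) \, |b_1|^2 - C(m + \delta) \, |b_2|^2 \, .
\eeq
Using Eqs.~\eqref{basis} and \eqref{Gamma}, with $\arg y = \pi/2$, we find $Q(R_1,R_2) = 0$ and $Q(R_2,R_2) = -\sigma^2 Q(R_1,R_1)$, where
\beq\label{sigma}
	\sigma^2 = e^{-2\pi\delta} \, \frac{\cosh \pi(m + \delta)}{\cosh \pi(m - \delta)} \, .
\eeq

We take the source and the flux at infinity from Refs.~\cite{PS,GPW}. For a circular orbit in the throat, $\calA[R]$ is proportional to $a_0 R + a_1 \xi \calD R$, with
\begin{subequations}
\begin{align}
	a_0 &= (5\lambda - 2m^2 - im) \, S + 4 (m + 2i) \, S' \, , \\
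	a_1 &= (2 + \tfrac{3}{2} im) \, S - 4i S' \, .
\end{align}
\end{subequations}
Here $S$ and $S' = \ud S / \ud\theta$ are evaluated at the equator, where the angular equation gives $S'' = (2 - \lambda + m^2/4) S$. On the basis \eqref{basis}, the source is thus proportional to the numbers
\begin{align}\label{X}
	X_{1,2} &= \frac{\Gamma(\pm 2i\delta)}{\Gamma(\frac{5}{2} \pm i\delta - im)} \Bigl[ a_0 + a_1 \Bigl( 2 - \frac{im}{4} - y \partial_y \Bigr) \Bigr] \nonumber \\
	&\quad \times \mathsf{M}_{im-2,\mp i\delta}(y) \Big|_{y = 3im/2} \, .
\end{align}
In our notation, Eqs.~(77) and (80) of Ref.~\cite{GPW} state that the modes $(\ell,\pm m)$ together carry to infinity the power $q^2 F_{\ell m}$, where
\beq\label{F}
	F_{\ell m} = \frac{\xi_0}{72} \, \frac{e^{\pi m} \sinh^2 2\pi\delta}{\cosh^2 \pi(m + \delta)} \, \frac{|X_1 + X_2|^2}{|1 - \varrho|^2} \, .
\eeq

Let $\zeta \equiv X_2 / X_1$. The Wronskian of the solutions \eqref{inup} is proportional to $1 - \varrho$. Hence, for some $N$ independent of $\varrho$,
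\begin{subequations}
\begin{align}
	R^\text{ext} &= N \, \frac{1 + \zeta}{1 - \varrho} \left( R_1 + \varrho R_2 \right) , \\
	R^\text{int} &= N \, \frac{1 + \varrho\zeta}{1 - \varrho} \left( R_1 + R_2 \right) ,
\end{align}
\end{subequations}
and $R^\text{J} = N (\zeta R_1 - R_2)$. Equation \eqref{null} now gives
\beq\label{zeta}
	|\zeta| = \sigma \, .
\eeq
With $Q_1 \equiv |N|^2 Q(R_1,R_1)$, it follows that
\begin{subequations}
\begin{align}
	Q(R^\text{ext},R^\text{ext}) &= Q_1 \, |1 + \zeta|^2 \, \frac{1 - \sigma^2 |\varrho|^2}{|1 - \varrho|^2} \, , \label{Qee} \\
	Q(R^\text{J},R^\text{ext}) &= Q_1 \, \bar\zeta \, (1 + \zeta) \Bigl[ 1 + \frac{(1 + \zeta) \varrho}{1 - \varrho} \Bigr] \, . \label{QJe}
\end{align}
\end{subequations}
The first of these equals $F_{\ell m}$. Equations \eqref{modrho} and \eqref{sigma} give $1 - \sigma^2 |\varrho|^2 = e^{\pi(m - \delta)} \sinh 2\pi\delta / \cosh \pi(m + \delta)$, so that
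\beq\label{Q1}
	Q_1 = \frac{\xi_0}{72} \, \frac{e^{\pi\delta} \sinh 2\pi\delta}{\cosh \pi(m + \delta)} \, |X_1|^2 \, .
\eeq
As a check, $-Q(R^\text{int},R^\text{int})$ reproduces the horizon flux given in Eq.~(76) of Ref.~\cite{GPW}, summed over $\pm m$, which we have not used.

Finally we insert Eq.~\eqref{QJe} into the identity \eqref{identity}, with $\omega = m/2$. The first term in the brackets contributes to $g_0$. The second gives
\begin{subequations}\label{g}
\begin{align}
	g(\xi) &= \sum_\text{trav} \im \Bigl[ B_{\ell m} \, \frac{\varrho(\xi)}{1 - \varrho(\xi)} \Bigr] \, , \\
	B_{\ell m} &= \frac{e^{\pi\delta} \sinh 2\pi\delta}{18 \, m \cosh \pi(m + \delta)} \, \frac{\bar{X}_2}{X_1} \, (X_1 + X_2)^2 \, , \label{B}
\end{align}
\end{subequations}
where the sum runs over the traveling modes with $m > 0$.

\section{Self-force in a near-extremal Kerr background}\label{sec:SF}

\subsection{Periastron advance}\label{subsec:result}

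Equations \eqref{rules} and \eqref{recform} give $\Lambda z_1^\text{rec} = \frac{\sqrt{3}}{2} \xi_0^3 \, (\xi g)''$ at leading order. The derivative follows from $\xi \partial_\xi \varrho = -2i\delta\varrho$. Adding the contributions \eqref{first} and \eqref{Wcomp}, we arrive at our main result. For $\xi_0 \to 0$ with $\xi_0^3 \geqslant 2\kappa^2$,
\begin{widetext}
\begin{subequations}\label{main}
\begin{align}
	W_\text{GSF} &= \Bigl( 2 - \frac{1}{\sqrt{3}} \Bigr) \xi_0^2 + \frac{4\kappa^2}{\sqrt{3} \, \xi_0} + \xi_0^2 \, \calP(\xi_0) + o(\xi_0^2) \, , \label{mainW} \\
	\calP(\xi_0) &= - \sqrt{3} \sum_\text{trav} \delta \, \im \biggl\{ \frac{B_{\ell m} \, \varrho}{(1 - \varrho)^2} \biggl[ i + 2\delta \, \frac{1 + \varrho}{1 - \varrho} \biggr] \biggr\} \, , \label{mainP}
\end{align}
\end{subequations}
\end{widetext}
with $\varrho$ and $B_{\ell m}$ given by Eqs.~\eqref{rho} and \eqref{B}. Each term of $\calP$ is periodic in $\ln\xi_0$, with period $\pi/\delta$. It has zero mean, because $|\varrho| < 1$.

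The series is controlled by the luminosity. From Eqs.~\eqref{zeta}--\eqref{g},
\beq
	\frac{|B_{\ell m} \, \varrho|}{|1 - \varrho|^2} = \frac{4 F_{\ell m}}{m \, \xi_0} \, \frac{\sigma |\varrho|}{1 - \sigma^2 |\varrho|^2} \, .
\eeq
Equations \eqref{modrho} and \eqref{sigma} imply $\sigma |\varrho| < e^{-\pi\delta}$ and $|1 + \varrho| / |1 - \varrho| \leqslant \coth \pi m \, \coth \pi\delta$. The $(\ell,m)$ term of $\calP$ is therefore bounded in absolute value by
\beq\label{bound}
	\frac{2\sqrt{3} \, F_{\ell m}}{m \, \xi_0} \, \frac{\delta \left( 1 + 2\delta \coth \pi m \, \coth \pi\delta \right)}{\sinh \pi\delta} \, .
\eeq
The last fraction is bounded for all $\delta > 0$ and $m \geqslant 1$. Since the total luminosity is a finite multiple of $\xi_0$ \cite{GHW}, the series \eqref{mainP} converges absolutely, even if some modes have very small $\delta$. The terms that need regularization are those of $g_0$. Their large-$\ell$ behavior is set by the singular field, which depends only on the local geometry, and that geometry has a smooth limit in the throat \cite{BH}.

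\subsection{Shift of the innermost stable circular orbit}

The ISCO shift is defined by \cite{Isoyama}
\beq
	(1 + q) \, \Omega_\text{ISCO} = \Omega_\text{ISCO}^\text{Kerr} \left[ 1 + q \, C_\Omega + \calO(q^2) \right] .
\eeq
Setting $W = 0$ in Eq.~\eqref{Wdef} and using Eq.~\eqref{first}, we get $C_\Omega = W_\text{GSF} / (2\xi_0^2)$, evaluated at $\xi_0^3 = 2\kappa^2 \simeq 4(1 - \chi)$. As $\chi \to 1$, therefore,
\beq\label{C}
	C_\Omega = 1 + \frac{1}{2\sqrt{3}} + \frac{1}{2} \, \calP\bigl( [4(1 - \chi)]^{1/3} \bigr) + o(1) \, .
\eeq
The constant is the one quoted in Ref.~\cite{vdM}. Equations \eqref{rules} and \eqref{recform} show why the reconstructed metric does not change it.

The lowest traveling mode is $\ell = m = 2$. We evaluated its coefficients by hand, from Leaver's series for $S$ \cite{Leaver} and the power series of $\mathsf{M}_{a,b}$:
\begin{align}\label{numbers}
	\delta &= 2.05093 \, , & \zeta &= 0.6486 \, e^{1.133 i} \, , \nonumber \\
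	S &= 0.2321 \, , & B_{22} &= 0.2534 \, e^{-0.269 i} \, , \\
	S'/S &= -2.7193 \, , & \varrho \, \xi_0^{2i\delta} &= 6.020 \times 10^{-6} \, e^{0.092 i} \, . \nonumber
\end{align}
The value of $|\zeta|$ obtained from Eq.~\eqref{X} agrees with that of $\sigma$ from Eq.~\eqref{sigma} to all digits shown, as Eq.~\eqref{zeta} requires. Neglecting $\varrho^2$, the contributions of this mode to $\calP$ and $C_\Omega$ are
\begin{subequations}\label{22}
\begin{align}
	\calP_{22} &= 2.29 \times 10^{-5} \sin \left( 4.1019 \ln\xi_0 - 0.06 \right) , \\
	C_\Omega^{22} &= 1.14 \times 10^{-5} \sin \left[ 1.3673 \ln(1 - \chi) + 1.83 \right] .
\end{align}
\end{subequations}
One cycle corresponds to a factor of $99$ in $1 - \chi$. The amplitude agrees with the order of magnitude reported in Ref.~\cite{vdM}. The period and phase are predictions, which we have not compared with numerical data.

The oscillation has a simple origin. A traveling wave climbs the throat, is partly reflected at its mouth, and returns to the particle. Its phase on return depends on the proper length of the throat above the orbit, $\ln(1/\xi_0)$, while its amplitude relative to the local field does not. The effect is small because the reflection amplitude $\sigma|\varrho|$ is only $3.9 \times 10^{-6}$ for $\ell = m = 2$. For $\ell = m = 3$ it is $2.7 \times 10^{-8}$. Higher modes with small $\delta$ are reflected more strongly, but a potential barrier separates them from the particle. We therefore expect the term \eqref{22} to dominate $\calP$, although we have not summed the others.

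\subsection{Discussion of the results}

The algebraic part of Eq.~\eqref{mainW} can be absorbed into a symmetric background, in the spirit of Ref.~\cite{LeTiec13}. Let $\mathcal{M} = 1 + qE$ and $\mathcal{J} = \chi + qL$ be the total mass and angular momentum of the binary. Neither singles out one of the bodies. The function $W_\text{Kerr}(\mathcal{M}\Omega_\varphi;\mathcal{J}/\mathcal{M}^2)$ differs from the first term of Eq.~\eqref{Wdef} by $q$ times
\beq
	(E - 1) \, \Omega_\varphi \frac{\partial W_\text{Kerr}}{\partial \Omega_\varphi} + (L - 2\chi E) \frac{\partial W_\text{Kerr}}{\partial \chi} \, .
\eeq
In the throat this equals $2 (1 - 1/\sqrt{3}) \, \xi_0^2 - 4\varepsilon$. By Eq.~\eqref{circ}, it is exactly the algebraic part of Eq.~\eqref{mainW}. To first order in $q$ we can thus write
\beq\label{sym}
	W = W_\text{Kerr}\Bigl( \mathcal{M}\Omega_\varphi ; \frac{\mathcal{J}}{\mathcal{M}^2} \Bigr) + q \, \xi_0^2 \left[ \calP(\xi_0) + o(1) \right] .
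\eeq
Apart from the small oscillation, this background contains the whole leading self-force correction.

A spin $\chi_* q^2$ of the small body, aligned with the orbit, leaves the result unchanged. At linear order it adds $6 q \chi_* v^3 (1 - \chi v)(1 - 3v^2 + 2\chi v^3)$ to $W$ \cite{Hinderer,LeTiec13}. In the throat this is $\frac{9}{4} q \chi_* \xi_0^3$, which is of higher order.

The result has three limitations. First, it is a matched asymptotic expansion. We have bounded the leading oscillating terms, but we have not estimated the remainders uniformly in $\ell$, as a mathematical theorem would require. Second, the neglected terms include corrections of relative order $\xi_0$. The algebraic part should be accurate once $\xi_0 \ll 1$, but the oscillation is expected to stand out only for $\xi_0 \lesssim 10^{-5}$. Third, the limit $q \to 0$ is taken before $\xi_0 \to 0$, and dissipation is neglected. Since $W_\text{Kerr} = \calO(\xi_0^3)$, the expansion in the mass ratio requires at least $q \ll \xi_0$.

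\section{Summary and Prospects}\label{sec:sum}

We have derived the GSF correction to the periastron advance of stable circular orbits in the throat of a near-extremal black hole. The mass and spin perturbations give an algebraic term. The scale-invariant part of the self-force gives nothing at leading order. The waves reflected at the mouth of the throat give the log-periodic series \eqref{mainP}, which accounts for the oscillation of the ISCO shift found in Ref.~\cite{vdM}. Equation \eqref{main} complements the PN series at the opposite end of the range of separations, and provides a strong-field condition for any resummation of them.

Several extensions seem feasible. Equations \eqref{comp}, \eqref{recform} and \eqref{g} hold to each order in the radial amplitude, so they also describe eccentric orbits confined to the throat. The next order in $\xi_0$ will involve the constant $g_0$, which requires a regularized calculation in the near-horizon geometry. It would also be useful to know whether the background in Eq.~\eqref{sym} remains accurate for inclined orbits, or at second order in the mass ratio.

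\begin{thebibliography}{99}
\bibitem{BDS} L. Barack, T. Damour, and N. Sago, Phys. Rev. D \textbf{82}, 084036 (2010), arXiv:1008.0935.
\bibitem{LeTiec13} A. Le Tiec \textit{et al.}, Phys. Rev. D \textbf{88}, 124027 (2013), arXiv:1309.0541.
\bibitem{vdM} M. van de Meent, Phys. Rev. Lett. \textbf{118}, 011101 (2017), arXiv:1610.03497.
\bibitem{BG} D. Bini and A. Geralico, arXiv:1907.11083.
\bibitem{Munna} C. Munna, arXiv:2307.11158.
\bibitem{Bautista} Y. F. Bautista, M. Khalil, M. Sergola, C. Kavanagh, and J. Vines, arXiv:2408.01871.
\bibitem{TS} D. Trestini and J. Steinhoff, arXiv:2608.31072.
\bibitem{BH} J. M. Bardeen and G. T. Horowitz, Phys. Rev. D \textbf{60}, 104030 (1999).
\bibitem{PS} A. P. Porfyriadis and A. Strominger, Phys. Rev. D \textbf{90}, 044038 (2014), arXiv:1401.3746.
\bibitem{GPW} S. E. Gralla, A. P. Porfyriadis, and N. Warburton, Phys. Rev. D \textbf{92}, 064029 (2015), arXiv:1506.08496.
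\bibitem{CFHL} G. Comp\`ere, K. Fransen, T. Hertog, and Y. Liu, arXiv:1910.02081.
\bibitem{Isoyama} S. Isoyama \textit{et al.}, Phys. Rev. Lett. \textbf{113}, 161101 (2014), arXiv:1404.6133.
\bibitem{vdMS} M. van de Meent and A. G. Shah, Phys. Rev. D \textbf{92}, 064025 (2015), arXiv:1506.04755.
\bibitem{Fujita} R. Fujita \textit{et al.}, Class. Quant. Grav. \textbf{34}, 134001 (2017), arXiv:1612.02504.
\bibitem{BF} F. M. Blanco and \'E. \'E. Flanagan, arXiv:2205.01667.
\bibitem{LeTiec15} A. Le Tiec, Phys. Rev. D \textbf{92}, 084021 (2015), arXiv:1506.05648.
\bibitem{Merlin} C. Merlin, A. Ori, L. Barack, A. Pound, and M. van de Meent, Phys. Rev. D \textbf{94}, 104066 (2016), arXiv:1609.01227.
\bibitem{ST} M. Sasaki and H. Tagoshi, Living Rev. Rel. \textbf{6} (2003), arXiv:gr-qc/0306120.
\bibitem{BPT} J. M. Bardeen, W. H. Press, and S. A. Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).
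\bibitem{TP} S. A. Teukolsky and W. H. Press, Astrophys. J. \textbf{193}, 443 (1974).
\bibitem{Galtsov} D. V. Gal'tsov, J. Phys. A \textbf{15}, 3737 (1982).
\bibitem{GHW} S. E. Gralla, S. A. Hughes, and N. Warburton, Class. Quant. Grav. \textbf{33}, 155002 (2016), arXiv:1603.01221.
\bibitem{Leaver} E. W. Leaver, Proc. R. Soc. Lond. A \textbf{402}, 285 (1985).
\bibitem{Hinderer} T. Hinderer \textit{et al.}, Phys. Rev. D \textbf{88}, 084005 (2013), arXiv:1309.0544.
\end{thebibliography}

\end{document}
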